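\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\evensidemargin\oddsidemargin

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\mathbf{e}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Pb{\mathbb{P}}
\def\A{\mathcal{A}}
\def\M{\mathbf{M}}
\def\p{\boldsymbol{p}}
\newcommand{\equi}{\mathop{\sim}\limits}

\begin{document}

\title[The maximum of spectrally negative branching L\'evy processes]{A comparison proof of the tail estimates\\ for the maximum of spectrally negative\\ branching L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60J80, 60G51, 60G70}

\begin{abstract}
Let $\M$ be the highest point visited by a critical or subcritical branching L\'evy process without positive jumps. Profeta has shown that the tail of $\M$ decays polynomially if the branching is critical and the motion does not drift to $-\infty$, and exponentially otherwise. We give a short proof of his estimates, in which a single maximum principle compares this tail with explicit mixtures of exponential functions. The proof needs only two moments for the offspring distribution, and no integrability or regularity condition on the motion. It also gives an exact equivalent when the Laplace exponent is regularly varying at the origin.
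\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the model}

Let $L$ be a real L\'evy process without positive jumps, started from $0$, such that $-L$ is not a subordinator. We study the following particle system, see Kyprianou \cite{Kyp}. A first particle follows the path of $L$ during a lifetime $\e$, which is exponential with mean $1$ and independent of $L$. At the place of its death, it is replaced by $n$ particles with probability $p_n$, and these start independent copies of the whole system.

Throughout the paper, the offspring distribution $\p=(p_n)_{n\geq0}$ satisfies
$$p_1\neq 1,\qquad\qquad \E[\p]\leq 1,\qquad\qquad \sigma^2:=\E[\p^2-\p]<+\infty.$$
Only finitely many particles are then ever born, so the supremum $\M$ of all their positions is a.s. finite. We are interested in the rate at which
$$u(x)=\Pb(\M\geq x),\qquad x\geq0,$$
decreases from $u(0)=1$ to $0$.

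This question goes back to Sawyer \& Fleischman \cite{SaFl} for Brownian motion, and was studied by Lalley \& Shao \cite{LaSh} for centered random walks. The general spectrally negative case is due to Profeta \cite{Pro1}. His proof starts with a priori bounds on $u$, inverts Laplace and Fourier transforms to obtain an equation involving the scale functions of $L$, and then analyses this equation in each regime. The same method is applied in \cite{Pro2} to non-centered motions with stable offspring distributions.

For such offspring distributions, Hou, Jiang, Ren \& Song \cite{HJRS1} treat centered motions with enough moments. In \cite{HJRS2}, they obtain an exact equivalent for critical spectrally negative \emph{stable} processes, by passing to a superprocess limit. They also settle there the subcritical stable case under an $L\log L$ condition, and note that this last argument extends to other spectrally negative motions. For recent results on walks with finite variance, we refer to Leh\'ericy \cite{Leh} and Aurillard \& Mourichoux \cite{AuMo}.

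Our aim is to derive the theorems of \cite{Pro1} from one elementary comparison lemma. No transform is inverted, no scaling limit of the particle system is taken, and the only a priori information needed on $u$ is that it tends to $0$.

\subsection{Statement of the results}

The Laplace exponent of $L$ is defined for $\lambda\geq0$ by $\E[e^{\lambda L_t}]=e^{t\Psi(\lambda)}$. It has the L\'evy--Khintchine form
\begin{equation}\label{eq:LK}
\Psi(\lambda)=\gamma\lambda+\frac{\eta^2}{2}\lambda^2+\int_{-\infty}^0\left(e^{\lambda y}-1-\lambda y1_{\{|y|<1\}}\right)\nu(dy),
\end{equation}
is convex, and tends to $+\infty$ at $+\infty$. For $q\geq0$, we write $\Phi(q)$ for the largest root of $\Psi(\lambda)=q$.

Two textbook facts will be used. First, for $x\geq0$, the passage time $T_x=\inf\{t\geq0,\ L_t>x\}$ satisfies $L_{T_x}=x$ on $\{T_x<+\infty\}$, and
\begin{equation}\label{eq:T}
\Pb(T_x<\e)=\Pb\Big(\sup_{t\leq \e}L_t>x\Big)=e^{-\Phi(1)x},
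\end{equation}
see \cite[Theorem VII.1]{Ber}. Second, there is a continuous increasing function $W:[0,+\infty)\to[0,+\infty)$, called the scale function, such that
\begin{equation}\label{eq:W}
\int_0^{+\infty}e^{-\lambda x}W(x)dx=\frac{1}{\Psi(\lambda)},\qquad \lambda>\Phi(0),
\end{equation}
see \cite[Theorem VII.8]{Ber}. The function $W$ only serves to express Point (2) below in its original form.

\begin{theorem}\label{theo:sub}
If $\E[\p]<1$, there is a constant $\kappa\in(0,1]$ such that
$$\Pb(\M\geq x)\equi_{x\to+\infty}\kappa\, e^{-\Phi(1-\E[\p])x}.$$
\end{theorem}

When $\E[\p]=1$, the number $\sigma^2$ is the variance of $\p$. It is positive because $p_1\neq1$.

\begin{theorem}\label{theo:crit}
Suppose that $\E[\p]=1$.
\begin{enumerate}
\item If $\Psi'(0^+)>0$, then
$$\Pb(\M\geq x)\equi_{x\to+\infty}\frac{2\Psi'(0^+)}{\sigma^2x}.$$
\item If $\Psi'(0^+)=0$, there are constants $\kappa_1,\kappa_2\in(0,+\infty)$ such that, for all large $x$,
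$$\frac{\kappa_1}{xW(x)}\leq\Pb(\M\geq x)\leq\frac{\kappa_2}{xW(x)}.$$
\item If $\Psi'(0^+)<0$, there is a constant $\kappa\in(0,1]$ such that
$$\Pb(\M\geq x)\equi_{x\to+\infty}\kappa\, e^{-\Phi(0)x}.$$
\end{enumerate}
\end{theorem}

These are Theorems 1 and 3 of \cite{Pro1}, with fewer hypotheses. That paper assumes $\E[\p^3]<+\infty$. For Points (1) and (2), it also requires that the negative part of $L_\e$ be integrable, and that $\nu$ have no atoms if $L$ has bounded variation.

The proof of Theorem \ref{theo:crit} gives the following refinement.

\begin{corollary}\label{cor}
Suppose that $\E[\p]=1$ and that $\Psi(\lambda)\sim\lambda^\alpha\ell(1/\lambda)$ as $\lambda\downarrow0$, where $\alpha\in[1,2]$ and $\ell$ is positive and slowly varying at $+\infty$. Then
$$\Pb(\M\geq x)\equi_{x\to+\infty}\frac{2}{\sigma^2}\,\frac{\Gamma(2\alpha)}{\Gamma(\alpha)}\,\frac{\ell(x)}{x^\alpha}.$$
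\end{corollary}

For $\alpha>1$, this equivalent is obtained in \cite[Corollary 4]{Pro1} only along some sequence $x_n\to+\infty$. For stable $L$, the existence of the limit is contained in \cite[Theorem 2]{HJRS2}, where the constant is expressed through a superprocess.

\subsection{An integral equation and a comparison lemma}

We set $q=1-\E[\p]$ and, for $v\in[0,1]$,
$$F(v)=1-\sum_{n\geq0}p_n(1-v)^n,\qquad\qquad G(v)=v-F(v).$$
Note that $0\leq F'\leq \E[\p]\leq1$. Moreover $G(0)=0$, $G'(0)=q$, and $G''$ is continuous with $0\leq G''\leq G''(0)=\sigma^2$. Hence
\begin{equation}\label{eq:G}
0\leq G(v)-qv\leq\frac{\sigma^2}{2}v^2\qquad\text{and}\qquad\lim_{v\downarrow0}\frac{G(v)-qv}{v^2}=\frac{\sigma^2}{2}.
\end{equation}

By a \emph{test function}, we mean the Laplace transform $w$ of a positive measure $\mu$ on $(0,+\infty)$ which has mass at most $1$ and integrates $|\Psi|$. For $x\geq0$, we write
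$$w(x)=\int e^{-\lambda x}\mu(d\lambda),\qquad\qquad \A w(x)=\int \Psi(\lambda)e^{-\lambda x}\mu(d\lambda).$$
Like $u$, a test function takes its values in $[0,1]$ and tends to $0$ at infinity. The two functions also satisfy similar equations.

\begin{lemma}\label{lem:eq}
For all $a,x\geq0$ and every test function $w$,
\begin{align}
u(a+x)&=e^{-\Phi(1)x}u(a)+\E\left[1_{\{\e<T_x\}}F\big(u(a+x-L_\e)\big)\right],\label{eq:u}\\
w(x)&=e^{-\Phi(1)x}w(0)+\E\left[1_{\{\e<T_x\}}(w-\A w)(x-L_\e)\right].\label{eq:w}
\end{align}
\end{lemma}

\begin{proof}
We stop the first particle at time $\e\wedge T_x$. On $\{T_x<\e\}$, the strong Markov property and the lack of memory of $\e$ show that the system starts afresh from a single particle at $x$. The event $\{\M\geq a+x\}$ has then conditional probability $u(a)$. On $\{\e<T_x\}$, the supremum of the first particle is a.s. strictly less than $x$, since its law has no atoms by (\ref{eq:T}). The event $\{\M\geq a+x\}$ then occurs if and only if the family of at least one child has supremum at least $a+x$, and this has conditional probability $F(u(a+x-L_\e))$. Together with (\ref{eq:T}), this proves (\ref{eq:u}).

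Next, for $\lambda>0$, the process $e^{\lambda L_t}-\Psi(\lambda)\int_0^te^{\lambda L_s}ds$ is a martingale, by independence and stationarity of the increments. We apply optional stopping at $t\wedge T_x$ and integrate against $e^{-t}dt$, which is allowed since $L\leq x$ up to time $T_x$. This gives
\begin{align*}
1&=\E\left[e^{\lambda L_{\e\wedge T_x}}\right]-\Psi(\lambda)\int_0^{+\infty}e^{-s}\,\E\left[1_{\{s<T_x\}}e^{\lambda L_s}\right]ds\\
&=e^{\lambda x}e^{-\Phi(1)x}+(1-\Psi(\lambda))\,\E\left[1_{\{\e<T_x\}}e^{\lambda L_\e}\right].
\end{align*}
Integrating against $e^{-\lambda x}\mu(d\lambda)$ yields (\ref{eq:w}).
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Let $w$ be a test function and $a\geq0$.
\begin{enumerate}[$i)$]
\item If $\A w\leq G(w)$ on $[0,+\infty)$ and $u(a)\leq w(0)$, then $u(a+x)\leq w(x)$ for all $x\geq0$.
\item If $\A w\geq G(w)$ on $[0,+\infty)$, then $u(x)\geq w(x)$ for all $x\geq0$.
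\end{enumerate}
\end{lemma}

\begin{proof}
For $i)$, set $d(x)=u(a+x)-w(x)$ and suppose that $D=\sup_{x\geq0}d(x)$ is positive. Since $w-\A w\geq F(w)$ and $0\leq F'\leq1$, we have for every $y\geq0$
$$F(u(a+y))-(w-\A w)(y)\leq F(u(a+y))-F(w(y))\leq D.$$
Subtracting (\ref{eq:w}) from (\ref{eq:u}) and using $d(0)\leq0$, we obtain
$$d(x)\leq D\,\Pb(\e<T_x)=D\left(1-e^{-\Phi(1)x}\right).$$
A sequence $(x_n)$ such that $d(x_n)\to D$ must therefore tend to $+\infty$. This is impossible, since $d$ tends to $0$ at infinity.

For $ii)$, take $a=0$ and $d=w-u$. Then $d(0)\leq0$ because $u(0)=1$, and $w-\A w\leq F(w)$. The same argument applies, subtracting this time (\ref{eq:u}) from (\ref{eq:w}).
\end{proof}

The ideas behind these two lemmas are classical. For $a=0$, Equation (\ref{eq:u}) is the starting point of \cite{Pro1, Pro2, HJRS2}, and restarting a branching process at first passage times goes back at least to Neveu \cite{Nev}. Maximum principles are standard tools for the F-KPP equation and for the range of superprocesses, see Bramson \cite{Bra} and Iscoe \cite{Isc}.

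It remains to choose the test functions. In the exponential regimes, we combine two exponentials, as is customary in the construction of travelling waves, see for instance Diekmann \cite{Die}. In the polynomial regimes, we use the Laplace transform of $\Psi'$. This last choice, which we have not seen elsewhere, is the main point of the paper.

\section{The subcritical case: proof of Theorem \ref{theo:sub}}

If $\E[\p]<1$, then $q>0$ and hence $\Phi(q)>0$. Theorem \ref{theo:sub} is thus contained in the following statement, which also allows $q=0$.

\begin{proposition}\label{prop:exp}
If $\theta=\Phi(q)$ is positive, then $e^{\theta x}u(x)$ is non-increasing in $x$ and its limit belongs to $(0,1]$.
\end{proposition}

\begin{proof}
Let $a\geq0$. By (\ref{eq:G}), the test function $w(x)=u(a)e^{-\theta x}$ satisfies $\A w=qw\leq G(w)$. Lemma \ref{lem:comp} $i)$ gives $u(a+x)\leq u(a)e^{-\theta x}$, so $e^{\theta x}u(x)$ is non-increasing. Its value at $0$ is $1$.

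Since $\theta$ is the largest root of $\Psi=q$, we have $\Psi(2\theta)>q$. Choose $\varepsilon\in(0,1/2]$ such that $2\sigma^2\varepsilon\leq\Psi(2\theta)-q$, and consider now the test function
$$w(x)=\varepsilon\left(e^{-\theta x}+e^{-2\theta x}\right)\leq2\varepsilon e^{-\theta x}.$$
Using (\ref{eq:G}) again,
$$\A w(x)-qw(x)=\varepsilon(\Psi(2\theta)-q)e^{-2\theta x}\geq\frac{\sigma^2}{2}w^2(x)\geq G(w(x))-qw(x).$$
By Lemma \ref{lem:comp} $ii)$, we have $u\geq w$. Hence $e^{\theta x}u(x)\geq\varepsilon$ for all $x\geq0$.
\end{proof}

\section{The critical case: proof of Theorem \ref{theo:crit} when $\Psi'(0^+)\geq0$}

In this section, $q=0$ and $\Psi'(0^+)\geq0$.

\subsection{Preliminary estimates}

By (\ref{eq:LK}), the function $\Psi''(\lambda)=\eta^2+\int_{-\infty}^0y^2e^{\lambda y}\nu(dy)$ is non-negative and non-increasing on $(0,+\infty)$. Thus $\Psi'$ is non-negative, non-decreasing and concave, so that $\Psi'(s)\leq\Psi'(ts)\leq t\Psi'(s)$ for $s>0$ and $t\geq1$. Integrating over $s\in(0,\lambda)$, we get
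\begin{equation}\label{eq:scal}
t\,\Psi(\lambda)\leq\Psi(t\lambda)\leq t^2\,\Psi(\lambda),\qquad\lambda>0,\ t\geq1.
\end{equation}
As $\Psi$ tends to $+\infty$, the upper bound shows that $\Psi>0$ on $(0,+\infty)$.

For $x>0$, we define two functions, and compute them by integrating by parts:
\begin{align*}
H(x)&=\int_0^{+\infty}e^{-\lambda x}\Psi'(\lambda)d\lambda=\E\left[\Psi(\e/x)\right],\\
J(x)&=\int_0^{+\infty}e^{-\lambda x}\Psi(\lambda)\Psi'(\lambda)d\lambda=\frac12\,\E\left[\Psi(\e/x)^2\right].
\end{align*}
Both are finite by (\ref{eq:scal}), and $H$ decreases to $0$. From (\ref{eq:scal}) we also get $t^{-2}H(x)\leq H(tx)\leq H(x)$ for $t\geq1$, and therefore
\begin{equation}\label{eq:shift}
H(x+c)\equi_{x\to+\infty}H(x)\qquad\text{for every }c\in\R.
\end{equation}

The useful property of $H$ is that $H^2$ is comparable to $J$. To see this, put $Y_x=\Psi(\e/x)/\Psi(1/x)$, so that
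\begin{equation}\label{eq:r}
\frac{H(x)}{\Psi(1/x)}=\E[Y_x]\qquad\text{and}\qquad r(x):=\frac{2J(x)}{\sigma^2H^2(x)}=\frac{\E[Y_x^2]}{\sigma^2\,\E[Y_x]^2}.
\end{equation}
By (\ref{eq:scal}), we have $Y_x\leq\max(1,\e^2)$, whence $\E[Y_x]\leq3$ and $\E[Y_x^2]\leq25$. Jensen's inequality gives $\E[Y_x]\geq1$ and $\E[Y_x^2]\geq\E[Y_x]^2$. Consequently,
\begin{equation}\label{eq:bounds}
1\leq\frac{H(x)}{\Psi(1/x)}\leq3\qquad\text{and}\qquad\frac{1}{\sigma^2}\leq r(x)\leq\frac{25}{\sigma^2}.
\end{equation}

\subsection{Study of the limit}

\begin{proposition}\label{prop:poly}
We have
$$\liminf_{x\to+\infty}r(x)\leq\liminf_{x\to+\infty}\frac{u(x)}{H(x)}\leq\limsup_{x\to+\infty}\frac{u(x)}{H(x)}\leq\limsup_{x\to+\infty}r(x).$$
\end{proposition}

\begin{proof}
Fix $K>0$, and let $b>0$ be so large that $KH(b)\leq1$. The measure $\mu(d\lambda)=Ke^{-b\lambda}\Psi'(\lambda)d\lambda$ defines a test function, for which
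$$w(x)=KH(b+x)\qquad\text{and}\qquad\A w(x)=KJ(b+x).$$
Since $H$ tends to $0$, the limit in (\ref{eq:G}) shows that
$$\frac{KJ(y)}{G(KH(y))}\equi_{y\to+\infty}\frac{r(y)}{K}.$$

If $K>\limsup r$, we may thus fix $b$ so large that $\A w\leq G(w)$ on $[0,+\infty)$. As $u$ tends to $0$, there is some $a\geq0$ with $u(a)\leq w(0)$. Lemma \ref{lem:comp} $i)$ gives $u(a+x)\leq KH(b+x)$ for all $x\geq0$, and so $\limsup u/H\leq K$ by (\ref{eq:shift}).

If $K<\liminf r$, we fix instead $b$ so large that $\A w\geq G(w)$ on $[0,+\infty)$. Lemma \ref{lem:comp} $ii)$ gives $u(x)\geq KH(b+x)$ for all $x\geq0$, and so $\liminf u/H\geq K$.
\end{proof}

\subsection{The case $\Psi'(0^+)=0$}

Proposition \ref{prop:poly} and (\ref{eq:bounds}) yield
$$\frac{1}{\sigma^2}\leq\liminf_{x\to+\infty}\frac{u(x)}{\Psi(1/x)}\leq\limsup_{x\to+\infty}\frac{u(x)}{\Psi(1/x)}\leq\frac{75}{\sigma^2}.$$
Point (2) of Theorem \ref{theo:crit} follows, because
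\begin{equation}\label{eq:WPsi}
\frac18\leq xW(x)\Psi(1/x)\leq3,\qquad x>0.
\end{equation}
This is a version of the classical estimate for renewal functions \cite[Proposition III.1]{Ber}, and we recall the argument. Since $\Phi(0)=0$, Formula (\ref{eq:W}) gives
$$V(x):=\frac{1}{x\Psi(1/x)}=\int_0^{+\infty}e^{-t}W(tx)dt\geq W(x)\int_1^{+\infty}e^{-t}dt\geq\frac{W(x)}{3},$$
which is the upper bound. By (\ref{eq:scal}), we have $V(tx)\leq tV(x)$ for $t\geq1$, and hence $W(tx)\leq3tV(x)$. Splitting the integral at $t=4$, we find
$$V(x)\leq W(4x)+3V(x)\int_4^{+\infty}te^{-t}dt=W(4x)+15e^{-4}V(x).$$
As $15e^{-4}<1/2$, we conclude that $W(4x)\geq V(x)/2\geq V(4x)/8$, which is the lower bound in (\ref{eq:WPsi}).\qed

\subsection{The regularly varying case and the case $\Psi'(0^+)>0$}

Under the hypothesis of Corollary \ref{cor}, the function $\Psi$ is positive near $0$, so that $\Psi'(0^+)\geq0$. Moreover $Y_x\to\e^\alpha$ a.s. as $x\to+\infty$. Since $Y_x\leq\max(1,\e^2)$, dominated convergence in (\ref{eq:r}) gives
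$$\lim_{x\to+\infty}\frac{H(x)}{\Psi(1/x)}=\Gamma(\alpha+1)\qquad\text{and}\qquad\lim_{x\to+\infty}r(x)=\frac{\Gamma(2\alpha+1)}{\sigma^2\,\Gamma(\alpha+1)^2}.$$
By Proposition \ref{prop:poly},
$$u(x)\equi_{x\to+\infty}\frac{\Gamma(2\alpha+1)}{\sigma^2\,\Gamma(\alpha+1)}\Psi(1/x)=\frac{2}{\sigma^2}\,\frac{\Gamma(2\alpha)}{\Gamma(\alpha)}\Psi(1/x),$$
which proves Corollary \ref{cor}.

If $\Psi'(0^+)>0$, this derivative is finite by convexity, and $\Psi(\lambda)\sim\Psi'(0^+)\lambda$ as $\lambda\downarrow0$. Point (1) of Theorem \ref{theo:crit} is therefore the case $\alpha=1$, $\ell\equiv\Psi'(0^+)$ of the corollary.\qed

\begin{remark}
If $\Psi(\lambda)=\lambda^\alpha$, then $H(x)=\Gamma(\alpha+1)x^{-\alpha}$ and $r$ is constant, so the translates of $rH$ solve $\A w=\sigma^2w^2/2$ exactly. They correspond to the explicit solutions noted at the end of \cite[Section 3]{Pro1}. For a general $\Psi$, the bounds (\ref{eq:bounds}) say that $H$ still solves this equation up to a bounded factor, which is enough for Lemma \ref{lem:comp}.
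\end{remark}

\section{The critical case: proof of Theorem \ref{theo:crit} when $\Psi'(0^+)<0$}

Here $q=0$, and $\Psi$ is negative on some interval $(0,\delta)$. Since it tends to $+\infty$, its largest zero $\Phi(0)$ is positive. Proposition \ref{prop:exp} applies with $\theta=\Phi(0)$ and gives Point (3).\qed

\end{document}
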